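# Dagger completions of group algebras are isocohomological: a proof by cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mukherjee's theorem that the map from the group algebra of a word-hyperbolic or reductive $p$-adic group to its dagger completion is isocohomological. We contract the two-sided bar complex by an explicit sum of cones, obtained by combing one group element at a time. The proof treats both cases together and applies to every combable group, with no growth or finiteness condition. In the $p$-adic case the group algebra carries the compact-support bornology from which the completion is built. We show that the assertion is false if the source is given the fine bornology instead.

## 1. Statement and previous work

### Conventions

Let $V$ be a complete discrete valuation ring with uniformiser $\pi$. For background on bornological $V$-modules see [CCMT, §2] and [MM, §2]. We use the following basic facts.

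* The bounded sets of $X\otimes Y$ are the subsets of the images of $X'\otimes Y'$, where $X'$ and $Y'$ are bounded submodules.
* Completion $X\mapsto\overline X$ is an additive functor, and bounded multilinear maps into complete modules extend uniquely to the completions.

Hence $X\mathbin{\hat\otimes}Y:=\overline{X\otimes Y}$ is unchanged when a factor is completed, and a bornological algebra has the same complete modules as its completion.

Modules over a bornological algebra $R$ are understood to be unital and complete. A complex is *$V$-contractible* if it has a bounded $V$-linear contracting homotopy. Resolutions and projectivity refer to this notion of exactness. The derived category $\mathsf D(R)=\mathsf D(\overline R)$ is the homotopy category of complexes of $R$-modules modulo the $V$-contractible ones.

Let $G$ be a group with a generating set $S=S^{-1}\ni 1$, **possibly infinite**. Write $|g|$ for the word length and put $d(x,y)=|x^{-1}y|$. Let $A$ and $B$ be the algebra $V[G]$ with the bornologies generated, respectively, by

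$$
A_r=\operatorname{span}\{g:|g|\le r\},\qquad
B_r=\sum_{j\ge0}\pi^jA_r^{\,j+1}=\operatorname{span}\{\pi^jg: j\ge 0,\ |g|\le r(j+1)\}
$$

for integers $r\ge1$. The *dagger completion* of $A$ is $V[G]^\dagger:=\overline B$.

A *combing* is a sequence of maps $f_k\colon G\to G$, $k\ge0$, such that for each $x$ we have $f_0(x)=1$ and $f_k(x)=x$ for all large $k$, and such that, for some integer $C\ge1$ and all $k,x,y$,

$$
d(f_k(x),f_k(y))\le C\,d(x,y),\qquad d(f_k(x),f_{k+1}(x))\le C. \tag{1}
$$

The set $\{f_k(1):k\ge0\}$ is finite. After enlarging $C$, we therefore also have

$$
|f_k(x)|\le C(|x|+1). \tag{2}
$$

### Results

**Theorem 1.** *If $(G,S)$ has a combing, then $A\to\overline B=V[G]^\dagger$ is isocohomological, in both senses used in* [Mu]:

**(a)** *For every projective bimodule resolution $P_\bullet\to\overline A$, the augmented complex $\overline B\mathbin{\hat\otimes}_AP_\bullet\mathbin{\hat\otimes}_A\overline B\to\overline B$ is $V$-contractible.*

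**(b)** *The restriction functor $\mathsf D(\overline B)\to\mathsf D(A)$ is fully faithful.*

**Corollary 2** (the main theorem of [Mu]). *The map $A\to V[G]^\dagger$ is isocohomological if $G$ is word-hyperbolic and $S$ is finite, or if $G$ is a reductive $p$-adic group and $S$ is compact.*

For finite $S$, the bornology of $A$ is the *fine* one, generated by the finitely generated submodules. In the $p$-adic case, $A$ and $\overline B$ are the algebras called $V[G]_K$ and $V[G]_K^\dagger$ in [Mu, §3.2]. In both cases, then, Corollary 2 concerns the map from the group algebra to its dagger completion, as announced in [Mu].

In [Mu, Theorem 3.15] the source is written without the subscript $K$. If this is read as giving the source the fine bornology, the assertion is false for every reductive group of positive dimension. We prove this in Proposition 6.

### Previous work

The theorem is due to Mukherjee, who also covers finitely generated groups with a combing of polynomial growth [Mu, Theorem 3.10]. That proof, the only one I know, adapts Meyer's archimedean arguments [Me1, Me2, Me3]. It has five stages.

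1. A completed complex of controlled chains is constructed and identified with a base change of a resolution of the trivial module (Lemma 3.5).
2. Its normalisation is contracted by a sum of prism operators, under a polynomial bound on the number of terms (Theorem 3.7).
3. The result is transferred from the trivial module to bimodules. This uses symmetric convolution algebras, the isomorphism $V[G]^\dagger\mathbin{\hat\otimes}V[G]^\dagger\cong V[G\times G]^\dagger$, and a computation of derived tensor products (Lemma 3.8, Proposition 3.9).
4. Meyer's theorem on equivalent forms of the isocohomological property is invoked (Theorem 2.6).
5. For $p$-adic groups the construction is repeated on $G/H$, with $H$ compact open, using new definitions of control and combing (§3.2).

### What is new

We replace stages 1–3 by one estimate on word lengths (Lemma 3) and one formula, (5). The idea is to move one group element at a time. This writes the identity of the bar complex as a sum of chain maps, each of which can be coned off to a single nearby point. No prism operators or normalised chains are needed, there is no reduction to the trivial module, and no completion is ever computed.

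Since the bornologies are generated by submodules, we never count terms or elements of balls. This removes the growth hypothesis. It also lets us treat a $p$-adic group as an abstract group with an infinite generating set, which removes stage 5. The formal fact needed in place of stage 4 is proved directly in Lemma 5. No result of [Mu] or [Me1–Me3] is used.

Telescoping along a combing is Meyer's idea [Me1], and combing the Bruhat–Tits building comes from [Me3]. Moving one vertex at a time is familiar from Rips's proof that the Rips complex of a hyperbolic group is contractible [BH, III.Γ.3.23].

## 2. Contracting the bar complex

Consider the uncompleted, augmented bar complex

$$
K_n=B\otimes A^{\otimes n}\otimes B\quad(n\ge0),\qquad K_{-1}=B.
$$

Its differential $\partial$ is the alternating sum of the multiplications of adjacent factors. A $V$-basis of $K_n$ is given by

$$
(x_0,\dots,x_n;z):=x_0\otimes x_0^{-1}x_1\otimes\dots\otimes x_{n-1}^{-1}x_n\otimes x_n^{-1}z
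\qquad(x_i,z\in G),
$$

with $(\,;z):=z$ in degree $-1$. We call the $x_i$ the *vertices*. In this basis,

$$
\partial(x_0,\dots,x_n;z)=\sum_{i=0}^n(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_n;z),
$$

and right multiplication by $g\in G$ only replaces $z$ by $zg$.

For $r\ge 1$, let $U_r\subseteq K_n$ be the span of the elements $\pi^j(x_0,\dots,x_n;z)$ with $j\ge0$ and

$$
d(x_i,x_{i'})\le r,\qquad |x_i|\le r(j+1),\qquad |z|\le r(j+1)\qquad\text{for all }i,i'.
$$

**Lemma 3.** *A subset of $K_n$ is bounded if and only if it lies in some $U_r$.*

*Proof.* For $n=-1$ we have $U_r=B_r$. For $n\ge0$, let $T_r$ be the image of $B_r\otimes A_r^{\otimes n}\otimes B_r$. It is spanned by the elements $\pi^{a+b}g_0\otimes\dots\otimes g_{n+1}$ with $|g_0|\le r(a+1)$, $|g_{n+1}|\le r(b+1)$, and $|g_i|\le r$ for the other $i$.

For such an element, the products $x_i=g_0\cdots g_i$ and $z=g_0\cdots g_{n+1}$ have length at most $r(a+b+n+2)$, and $d(x_i,x_{i'})\le nr$. So $T_r\subseteq U_{(n+2)r}$.

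Conversely, in a generator of $U_r$ the inner tensor factors have length at most $r$. The outer factors $x_0$ and $x_n^{-1}z$ have length at most $2r(j+1)\le4r(\lfloor j/2\rfloor+1)$. Taking $a=b=\lfloor j/2\rfloor$ gives $U_r\subseteq T_{4r}$. ∎

**Proposition 4.** *If $(G,S)$ has a combing, then $K$ has a bounded, right $B$-linear contracting homotopy.*

*Proof.* A map $f\colon G\to G$ induces a chain map $K\to K$, also written $f$, which applies $f$ to the vertices and keeps $z$. For $v\in G$, the cone operator $c_v(x_0,\dots,x_n;z)=(v,x_0,\dots,x_n;z)$ satisfies

$$
\partial c_v+c_v\partial=\mathrm{id}. \tag{3}
$$

A single cone operator is in general unbounded, because $v$ may be far from the vertices. We therefore split the identity into pieces and cone each piece to its own apex.

*The splitting.* Fix any total order on the set $G$. For $k\ge0$ and $y\in G$, let $f_k^{<y}\colon G\to G$ agree with $f_{k+1}$ on $\{x:x<y\}$ and with $f_k$ elsewhere. Define $f_k^{\le y}$ in the same way, using $\{x:x\le y\}$. Consider the chain map

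$$
\Delta_{k,y}=f_k^{\le y}-f_k^{<y}\colon K\to K.
$$

The two maps of $G$ can differ only at $y$. So, for a basis element $\sigma$,

$$
\Delta_{k,y}\sigma=0\quad\text{unless $y$ is a vertex of $\sigma$ and }f_k(y)\ne f_{k+1}(y). \tag{4}
$$

In particular, $\Delta_{k,y}\sigma\neq0$ for only finitely many pairs $(k,y)$.

As $y$ runs through the distinct vertices of $\sigma$ in increasing order, they switch from $f_k$ to $f_{k+1}$ one at a time. Hence $\sum_y\Delta_{k,y}\sigma$ telescopes to $f_{k+1}\sigma-f_k\sigma$. Summing over $k$ gives

$$
\mathrm{id}=f_0+\sum_{k,y}\Delta_{k,y}.
$$

*The homotopy.* Put

$$
\boxed{\,h=c_1\circ f_0+\sum_{k,y}c_{f_k(y)}\circ\Delta_{k,y}\,} \tag{5}
$$

Since $f_0$ and the $\Delta_{k,y}$ are chain maps, (3) gives

$$
\partial h+h\partial=f_0+\sum_{k,y}\Delta_{k,y}=\mathrm{id}.
$$

The map $h$ is right $B$-linear, because it neither uses nor changes $z$.

*Boundedness.* In degree $-1$ we have $h(\,;z)=(1;z)$, which is bounded. In degree $n\ge 0$, let $\pi^j\sigma$ be a generator of $U_r$, with vertex set $Y$. By (4), each basis element occurring in $h\sigma$ has all its vertices, including the apex, in $f_k(Y)\cup f_{k+1}(Y)$ for a single $k$. By (1), this set has diameter at most $Cr+C\le2Cr$. By (2), its elements have length at most $Cr(j+1)+C\le 2Cr(j+1)$. Hence $h(U_r)\subseteq U_{2Cr}$, and $h$ is bounded by Lemma 3. ∎

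## 3. Proof of Theorem 1

What remains is formal.

**Part (a).** Any two projective resolutions are homotopy equivalent, so we may take $P_\bullet$ to be the bar resolution. The complex in (a) is then $\overline K$, and $\overline h$ contracts it.

**Part (b).** We use a standard criterion (compare [Me2]), whose proof we include. Let $R\to R'$ be a bounded unital homomorphism, and let $M$ be a complex of $R'$-modules. Let $PM$ and $LM$ be the direct-sum total complexes of the bar complexes with terms

$$
R\mathbin{\hat\otimes}R^{\hat\otimes n}\mathbin{\hat\otimes}M
\qquad\text{and}\qquad
R'\mathbin{\hat\otimes}R^{\hat\otimes n}\mathbin{\hat\otimes}M\qquad(n\ge0),
$$

respectively. Let $\varepsilon\colon LM\to M$ be the augmentation.

**Lemma 5.** *Restriction $\mathsf D(R')\to\mathsf D(R)$ is fully faithful if and only if the mapping cone of $\varepsilon$ is $V$-contractible for every $M$.*

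*Proof.* For a complex $N$ of $R$-modules, $\operatorname{Hom}_R(PM,N)$ is the product total complex with columns $\operatorname{Hom}_V(R^{\hat\otimes n}\mathbin{\hat\otimes}M,N)$, $n\ge0$. If $N$ is a complex of $R'$-modules, it equals $\operatorname{Hom}_{R'}(LM,N)$.

If $N$ is $V$-contractible, the columns are exact. So is the total complex, since a primitive of a cocycle can be built column by column, starting at $n=0$. Thus morphisms out of $PM$ in $\mathsf D(R)$, and out of $LM$ in $\mathsf D(R')$, are just homotopy classes of chain maps. Moreover, $PM\to M$ is invertible in $\mathsf D(R)$, since $u\mapsto1\otimes u$ contracts its cone. Therefore

$$
\operatorname{Hom}_{\mathsf D(R)}(M,N)=H^0\operatorname{Hom}_R(PM,N)
=H^0\operatorname{Hom}_{R'}(LM,N)=\operatorname{Hom}_{\mathsf D(R')}(LM,N).
$$

Under this identification, restriction is precomposition with $\varepsilon$. By Yoneda's lemma, it is bijective for all $N$ exactly when $\varepsilon$ is invertible in $\mathsf D(R')$, that is, when its cone is $V$-contractible. ∎

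Apply the lemma to $A\to B$. For a $B$-module $M$, the complex $K\otimes_BM$ has $B\otimes A^{\otimes n}\otimes M$ in degree $n\ge0$ and $M$ in degree $-1$. By Proposition 4, it has the bounded contraction $h\otimes_B\mathrm{id}_M$. This extends to the completion and is natural in $M$. So, for a complex $M$, it contracts the total complex of $\overline{K\otimes_BM}$, which is the cone of $\varepsilon$ up to a shift. This proves Theorem 1. ∎

## 4. Proof of Corollary 2

We recall the usual geodesic combings. By the triangle inequality, it suffices to check the first inequality in (1) when $d(x,y)=1$.

**Hyperbolic groups.** Suppose that geodesic triangles in the Cayley graph are $\delta$-slim. Choose a geodesic $[1,x]$ for each $x$, and let $f_k(x)$ be its vertex at distance $\min(k,|x|)$ from $1$. Only the first inequality in (1) needs proof.

If $d(x,y)=1$, then $f_k(x)$ is within $\delta+1$ of some point $q\in[1,y]$. The lengths of $f_k(x)$ and $f_k(y)$ differ by at most $1$. So $q$ and $f_k(y)$, which both lie on $[1,y]$, are at most $\delta+2$ apart. Thus $d(f_k(x),f_k(y))\le2\delta+3$.

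**Reductive $p$-adic groups.** We use the same classical fact as [Mu]: $G$ acts continuously, properly, cocompactly and isometrically on a complete CAT(0) space $(X,\rho)$, its extended Bruhat–Tits building ([T, §2], [BH, II.10A]).

Fix $o\in X$, and choose $D$ such that every point of $X$ is within $D$ of the orbit $Go$. Let $p_k(\xi)$ be the point of $[o,\xi]$ at distance $\min(k,\rho(o,\xi))$ from $o$. The map $p_k$ is the nearest-point projection onto a closed ball. The ball is complete and convex, so $p_k$ is $1$-Lipschitz [BH, II.2.4]. Choose $f_k(x)\in G$ with

$$
\rho\bigl(f_k(x)o,\;p_k(xo)\bigr)\le D,
$$

taking $f_0(x)=1$, and $f_k(x)=x$ for $k>\rho(o,xo)$.

For $d(x,y)\le1$, the elements $f_k(x)^{-1}f_k(y)$ and $f_k(x)^{-1}f_{k+1}(x)$ move $o$ by at most $2D+1+\max_{s\in S}\rho(o,so)$. By properness, they all lie in one compact subset of $G$. Word length is bounded on compact sets, because some $S^m$ has nonempty interior by Baire's theorem. This proves (1). ∎

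## 5. Two complements

**Twisted group algebras.** Let $\omega$ be a normalised $2$-cocycle on $G$ with values in $V^\times$. Let $V[G,\omega]$ have basis $(u_g)$, with $u_gu_{g'}=\omega(g,g')u_{gg'}$. The proof of Theorem 1 applies to this algebra with the basis

$$
(x_0,\dots,x_n;z)=u_{x_0}\otimes u_{x_0}^{-1}u_{x_1}\otimes\dots\otimes u_{x_n}^{-1}u_z .
$$

Indeed, the formula for $\partial$ is unchanged, and units of $V$ do not affect Lemma 3. Right multiplication by $u_g$ replaces $z$ by $zg$ and multiplies by $\omega(z,g)$, so it commutes with $h$. For $G=\mathbb Z^2$, combed by its action on the plane as in §4, this recovers the theorem on the noncommutative torus [Mu, Theorem 3.13] without crossed products.

**The fine bornology.** Let $A_{\mathrm{fine}}$ denote $V[G]$ with the fine bornology, and let $\overline B$ be defined from $(G,S)$ as before.

**Proposition 6.** *If $A_{\mathrm{fine}}\to\overline B$ is isocohomological, then $G$ is finitely generated as an abstract group. In particular, this map is not isocohomological when $G$ is a reductive $p$-adic group of positive dimension and $S$ is compact.*

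*Proof.* Apply Lemma 5 to the trivial module $M=V$. It shows that the complex

$$
\cdots\to\overline B\mathbin{\hat\otimes}A_{\mathrm{fine}}\xrightarrow{\ \partial\ }\overline B\to V\to0,
\qquad\partial(b\otimes g)=b(g-1),
$$

has a bounded contraction $\eta$. Since $A_{\mathrm{fine}}=\bigoplus_{g\in G}V$, we have $\overline B\mathbin{\hat\otimes}A_{\mathrm{fine}}=\bigoplus_{g\in G}\overline B$, and every bounded subset lies in a finite subsum. The set $\{s-1:s\in S\}\subseteq \overline B$ is bounded and consists of cycles. So there is one finite set $E\subseteq G$ such that

$$
s-1=\partial\eta(s-1)\in\sum_{g\in E}\overline B\,(g-1)\qquad\text{for all }s\in S.
$$

Let $\Gamma=\langle E\rangle$. The permutation module $(V/\pi V)[G/\Gamma]$, with all subsets bounded, is complete and has a bounded $B$-action. It is therefore a $\overline B$-module. Its basis vector $\Gamma$ is killed by $g-1$ for all $g\in E$, hence by $s-1$ for all $s\in S$. Thus $S\subseteq\Gamma$, and $G=\Gamma$ is finitely generated.

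A reductive $p$-adic group of positive dimension is uncountable, so it is not finitely generated. ∎

The step of [Mu, §3.2] that fails for $A_{\mathrm{fine}}$ is the assertion that the chain modules of $G/H$ are projective. The module $V[G/H]$ has a nonzero vector fixed by the infinite group $H$, whereas a free $A_{\mathrm{fine}}$-module has none.
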